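# The time-scale of current relaxation in the percolative Random Resistor cum Tunneling Network is diffusive

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations of the Random Resistor cum Tunneling Network (RRTN) have suggested that its current always converges, that two relaxation times $\tau_s$ and $\tau_t$ have a limiting ratio near 42, and that transport across a sample of side $L$ is sub-diffusive. We examine these claims analytically. We prove exponential convergence for every sample and every initial voltage, with an explicit time constant of optimal worst-case order. Throughout the conducting phase, we prove that large samples relax to any fixed relative accuracy on the scale $L^2$, and that this exponent is exact. Finally, for the usual graded start, $\tau_s/\tau_t$ tends to zero in the thermodynamic limit at every fixed relative accuracy. All three theorems cover the published parameter values.

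*Keywords:* Percolation; Nonlinear conduction; Relaxation; Time-scale

## 1. Introduction

Many metal–insulator composites conduct through gaps that open only above a threshold voltage. When a bias is switched on, the conducting network changes while the current settles. The response need not be of Debye type, and no fixed matrix is available from which to read off a relaxation time.

The RRTN of Sen and Kar Gupta [1], a relative of the threshold networks of Roux and Herrmann [2], models this situation. Its relaxation was simulated in [3]. Bhattacharya [4] then argued for convergence from the diagonal dominance of a $3\times3$ prototype. He also measured the saturation time $\tau_t$ of the number of active tunneling bonds and the steady-state time $\tau_s$. Extrapolating from $L\le120$, he obtained $\tau_s/\tau_t\to41.96$ and inferred that one time-scale governs the dynamics. A sequel [5] fitted the first-passage time of the current by $L^{2.3}$.

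General theory gives only part of the answer. The variational principle for monotone networks goes back to Duffin [6], and Porsching [7] proved convergence of nonlinear Gauss–Seidel iterations for such networks. The error-bound method of Luo and Tseng [8] and its global versions [9] give exponential rates without strict convexity, but in terms of problem-dependent constants. Gan, Peres and Zuo [10] found sharp worst-case size dependence for the strictly convex $\ell^p$ energies. None of these determines the time-scale of an RRTN. For $p<1/2$ the ohmic bonds do not percolate, and the energy of every other bond has a flat part.

Here we determine that scale. The main new step bounds the distance from the steady state by means of the steady *current*. It requires no knowledge of which tunneling bonds are active.

## 2. The RRTN model

The sites are $x=(x_1,x_2)\in\Lambda=\{0,\dots,L\}^2$, and the sides are free. Each edge is independently an ohmic bond (o-bond) with probability $p=1-q$. The rows $x_2=0$ and $x_2=L$ are metal bars, counted as rows of o-bonds and held at voltages $0$ and $V=EL$.

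A site is *occupied* if it touches an o-bond, and *vacant* otherwise. A non-ohmic edge with both ends occupied is a tunneling bond (t-bond). On the infinite lattice, occupied sites percolate above a threshold $p_{ct}$, estimated as $0.18$ [1].

We use the continuous piecewise linear characteristic of [1], in units where $g_o=1$:
$$i_e(a)=g_e\,\mathrm{sgn}(a)(|a|-b_e)_+,\qquad \Phi_e(a)=\tfrac12g_e(|a|-b_e)_+^2. \tag{1}$$
Here $(g_e,b_e)=(1,0)$ for an o-bond and $(g_t,v_g)$ for a t-bond, with $g_t>0$. A t-bond is *active* when $|a|\ge v_g$. Other edges carry no current.

Orient edges upwards or rightwards. Write $\nabla_ev$ for the difference of $v$ along $e$, and $\bar v_e$ for the mean of its end values. Put
$$j_e(v)=i_e(\nabla_ev),\qquad \mathcal E(v)=\sum_e\Phi_e(\nabla_ev).$$
At a *free* site, meaning an occupied site off the bars, the current imbalance is $f_x=-\partial\mathcal E/\partial v_x$. Unmarked norms are Euclidean.

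The steady states form the set $\mathcal S$ of minimisers of the convex function $\mathcal E$. Truncation to $[0,V]$ does not raise $\mathcal E$, so there is a minimiser $v^*$ with values in $[0,V]$. Its currents $j^*$ satisfy
$$\sum_ej_e^*\nabla_e\phi=0\quad\text{whenever $\phi$ vanishes on the bars.} \tag{2}$$

Let $\Delta(v)=\mathcal E(v)-\mathcal E(v^*)$ and $\sigma_e=j_e^*/\nabla_ev^*\ge0$, with $0/0=0$. Then
$$2\Delta(v)\ge\sum_e\frac{(j_e(v)-j_e^*)^2}{g_e},\qquad 2\Delta(v)\ge\sum_e\sigma_e\big(\nabla_e(v-v^*)\big)^2. \tag{3}$$
Indeed, by (2), $\Delta$ is the sum of the terms $\Phi_e(a)-\Phi_e(a^*)-j^*_e(a-a^*)$, where $a=\nabla_ev$ and $a^*=\nabla_ev^*$. The first bound holds because $\Phi_e$ is convex with $g_e$-Lipschitz derivative. The second holds because $s\mapsto\Phi_e(\sqrt s)$ is convex, so that $\Phi_e(a)-\Phi_e(a^*)\ge\frac12\sigma_e(a^2-a^{*2})$.

In particular the steady currents are unique, although the steady voltages need not be.

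## 3. Lattice Kirchhoff's dynamics in the RRTN model

One time step is a sweep through the free sites, row by row from the bottom and from left to right. Let $\delta^t=v^t-v^{t-1}$ and $\delta^0=0$. If the configuration is $u$ when $x$ is visited, the rule of [3,4] is
$$\delta_x^{t+1}=\frac{f_x(u)+i^C_x}{D_x},\qquad i_x^C=C\sum_{y:\ xy\text{ an inactive t-bond}}(\delta^t_y-\delta^t_x). \tag{4}$$
We have written the displacement current $C\,dv/dt$ as a backward difference.

The denominator $D_x$ is the sum of the conductances at $x$. An o-bond contributes $1$. A t-bond with drop $a$ contributes any fixed function of $|a|$ lying between $i_e(a)/a$ and $g_t$. This covers both the chord and the differential conductance. We assume throughout that
$$\kappa:=\tfrac14(1-3g_t-12C)>0 .$$
The published values are $g_t=10^{-2}$, $C=10^{-5}$, $p=0.4$ and $E=v_g=0.5$. The dynamics in [5] has $C=0$.

Let $I_k(t)$ be the sum of $j_e(v^t)$ over the $k$th layer of vertical edges. In the steady state all layers carry the same current $I^*$. Define
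$$\delta I(t)^2=\frac1L\sum_{k=1}^L(I_k(t)-I^*)^2\le2\|j(v^t)-j^*\|^2\le4\Delta(v^t). \tag{5}$$
Let $\tau_s(\epsilon)$ be the first time from which $\delta I\le\epsilon I^*$ holds forever. As in [4], $\tau_t\le\infty$ is the first time from which the number $N(t)$ of active t-bonds is constant.

Put $s_t=\|\delta^t\|$, $S_t=s_t^2+s_{t+1}^2$, $\beta=\kappa+3C$ and $\mathcal L_t=\Delta(v^t)+\beta s_t^2$. The next lemma adapts the descent argument of [8,9] to the rule (4).

**Lemma 1.** *We have $\mathcal L_{t+1}\le\mathcal L_t-\kappa S_t$ and $\|f(v^t)\|^2\le65S_t$. Suppose that $A\ge1$, $B\ge0$, and $\operatorname{dist}(v,\mathcal S)^2\le A(\Delta(v)+B)$ for all $v$. Then*
$$\mathcal L_{t+r}\le B+\mathcal L_t\,e^{-\kappa r/(65A)}.$$

*Proof.* A free site has $n_o\ge1$ o-bonds and $n_t\le3$ t-bonds. The curvature of $\mathcal E$ in $v_x$ is at most $n_o+n_tg_t$, and $D_x\ge n_o$. A visit therefore changes $\mathcal E$ by at most
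$$-\tfrac12(1-3g_t)(\delta_x^{t+1})^2+i_x^C\delta_x^{t+1}.$$
Since $\|i^C\|\le6Cs_t$, the last terms sum to at most $3CS_t$. This proves the first claim.

Next, $|f_x(v^t)-f_x(u)|\le\sum_{y\sim x}|\delta_y^{t+1}|$ and $D_x\le4$. Hence $\|f(v^t)\|\le8s_{t+1}+s_t/2$, and $\|f(v^t)\|^2\le64.25\,S_t$.

Convexity gives
$$\Delta\le\|f\|\operatorname{dist}(v,\mathcal S)\le\tfrac12A\|f\|^2+\tfrac12(\Delta+B).$$
As $\beta\le1/4$, it follows that $\mathcal L_t-B\le65AS_t$. Insert this in the first claim and iterate. ∎

## 4. Results and Discussions

We treat convergence first, then the time-scale of large random samples, and finally the ratio $\tau_s/\tau_t$.

Positive constants $K,c$ may depend on the model parameters, but not on $L$. "Whp" means with probability tending to one as $L\to\infty$. The symbols $O_P,o_P$ denote orders in probability, and $\langle\cdot\rangle$ is the disorder average.

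### 4.1 Convergence of the current relaxation

Diagonal dominance of each instantaneous matrix, invoked in [4], does not by itself imply convergence. To see this, replace (1) by the jump law $i=g_ta\,\mathbf 1_{|a|\ge v_g}$ and take $C=0$. Join a single node to the upper bar by an o-bond and to the lower bar by a t-bond. For $v_g\le V<(1+g_t)v_g$, its voltage alternates forever between $V$ and $V/(1+g_t)$. For the law (1), convergence does hold.

**Theorem 1.** *In any sample with $n$ occupied sites, for any $V$ and any initial configuration, $v^t$ converges to a steady state, and*
$$\|j(v^t)-j^*\|^2\le2\Delta(v^0)\exp\Big(-\frac{\kappa g_t\,t}{130\,n^2}\Big).$$

*Proof.* Give each bond the length $\lambda_e=b_e+|j_e^*|/g_e$, and let $d$ be the path metric. Any $z$ with the correct bar values and $|\nabla_ez|\le\lambda_e$ has $\mathcal E(z)\le\mathcal E(v^*)$, so it is steady.

For arbitrary $v$ we have $(|\nabla_ev|-\lambda_e)_+\le|j_e(v)-j_e^*|/g_e$. Cauchy–Schwarz along a shortest path, together with (3), gives
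$$m:=\max_{x,y}\,[v_x-v_y-d(x,y)]\le\sqrt{2n\Delta(v)/g_t}.$$
Following McShane's extension formula [11], set
$$z_x=\max\Big\{\min_y[v_y+d(x,y)],\ \max_{b\in\text{bars}}[v_b-d(x,b)]\Big\}.$$
This function is 1-Lipschitz for $d$ and satisfies $|z-v|\le m$. It has the correct bar values because $v^*$ is also 1-Lipschitz. Thus
$$\operatorname{dist}(v,\mathcal S)^2\le2n^2\Delta(v)/g_t. \tag{6}$$
Apply Lemma 1 with $B=0$, and then (3). The increments $s_t$ decay geometrically, so $v^t$ converges. ∎

The order $n^2$ is optimal. A serpentine o-chain joining the bars through $k\asymp n$ free sites has the classical Gauss–Seidel factor $\cos^2(\pi/(k+1))$. The worst samples therefore relax on the scale $L^4$.

### 4.2 The time-scale of the relaxation

Call a sequence of initial configurations *regular* if $\mathcal E(v^0)\le KL^2$, or if $C=0$ and $0\le v^0\le V$. This includes the noisy graded start of [3,4] and the uncharged start of [5].

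**Theorem 2.** *For $p_{ct}<p<1$ there is a finite threshold field $E_c(p)$, with $E_c(0.4)<0.94\,v_g$, such that the following hold for every $E>E_c(p)$.*

*(a) The chord conductance $I^*/V$ converges in probability to a constant $G>0$. For each $\eta>0$, whp, simultaneously for all initial configurations and all $t$,*
$$\|j(v^t)-j^*\|^2\le2\Delta(v^0)\,e^{-t/\tau}+\eta L^2,\qquad \tau=\frac{195\,L^2}{\kappa G}.$$

*(b) Fix $0<\epsilon\le1/3$. For regular initial data, whp $\tau_s(\epsilon)\le KL^2\log(1/\epsilon)$. If the data also vanish on the lower half of the sample, then whp*
$$cL^2\le\tau_s(\epsilon)\le KL^2\log(1/\epsilon).$$
*The constants do not depend on $\epsilon$.*

We begin with the key inequality, which holds in every sample. Its proof applies the vector-field argument for Hardy's inequality twice, with $j^*$ as the field.

**Lemma 2.** *For every $v$, with $w=v-v^*$,*
$$\sum_{e\ \mathrm{vertical}}j_e^*\,\overline{(w^2)}_e\le2LV\Delta(v).$$

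*Proof.* Put
$$Q=\sum\sigma_e(\nabla_ew)^2,\qquad P=\sum j_e^*\nabla_ev^*\,\overline{(w^2)}_e,\qquad X=\sum|j_e^*\bar w_e\nabla_ew|.$$
Cauchy–Schwarz and $\bar w^2\le\overline{w^2}$ give $X^2\le PQ$. Applying (2) to $\phi w^2$, for any $\phi$, gives
$$\sum j_e^*\nabla_e\phi\;\overline{(w^2)}_e=-2\sum j_e^*\bar\phi_e\bar w_e\nabla_ew\le2\|\phi\|_\infty X.$$
The choice $\phi=v^*-V/2$ yields $P\le VX$, and hence $X\le VQ$. The choice $\phi=x_2-L/2$ bounds the required sum by $LX$. Finally $Q\le2\Delta$ by (3). ∎

If $j_e^*$ could be replaced by its mean, Lemma 2 would read $\|w\|^2\lesssim2L^2\Delta/G$. The next four lemmas justify this replacement.

A $*$-path may take diagonal steps. Let $\mathcal B$ be the set of sites joined by bonds to a bar. The other components of the network are *islands*. The $*$-components of $\Lambda\setminus\mathcal B$ are *holes*.

**Lemma 3.** *Let $p>p_{ct}$. On the infinite lattice, the diameter of a vacant $*$-cluster has an exponential tail. In the sample, whp, every hole has at most $K\log^8L$ sites. Moreover, every $w$ on $\mathcal B$ has an extension $\hat w$ to $\Lambda$, constant on holes, such that, uniformly in $w$,*
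$$\|\nabla\hat w\|_{4/3}\le O_P(L^{1/2})\,\|\nabla w\|. \tag{7}$$
*The left norm runs over all edges, and the right norm over bonds.*

*Proof.* *Tail.* The occupied sites form an ergodic, reflection-invariant, positively associated planar process that percolates. For such a process all vacant $*$-clusters are finite [12].

We now follow [13]. Let $\theta_r(q)$ be the probability of a vacant $*$-path from the origin to distance $r$, and let $\Sigma_r=\sum_{k<r}\theta_k$. Decide this event by exploring the vacant $*$-clusters that meet the boundary of a square of uniformly random radius in $[1,r]$. Each edge is read with probability at most $K\Sigma_r/r$.

The OSSS inequality [14] bounds $\theta_r(1-\theta_r)$ by a constant times $\sum_e\Pr(e\text{ read})\Pr(e\text{ pivotal})$. Russo's formula then gives $\theta_r'\ge c\,r\theta_r/\Sigma_r$, locally uniformly in $q\in(0,1)$. By [13, Lemma 3.1], this inequality forces exponential decay strictly below the point where $\lim_r\theta_r$ becomes positive.

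*Sides.* Let $h=\lceil\log^2L\rceil$. Whp all vacant $*$-paths avoiding the two side columns have diameter below $h$. Each band of $h+1$ rows then has an occupied crossing from column $1$ to column $L-1$.

The vertical edges of the side columns extend this crossing to both sides with conditional probability at least $p^2$, independently for disjoint bands. So whp any $h$ consecutive bands contain a full crossing. All vacant $*$-clusters of the sample then have diameter $O(h^2)$, and $\mathcal B$ is connected.

*Holes.* The complement in $\Lambda$ of a hole $H$ is now connected. Boundary connectivity [15] gives two facts:

- The sites of $H$ adjacent to $\mathcal B$, which are vacant, form a $*$-connected rim.
- The set $\partial H$ of sites of $\mathcal B$ that are $*$-adjacent to $H$ is connected.

Every site of $H$ lies between two rim sites in its column. Hence $|H|\le(1+\text{rim diameter})^2\le K\log^8L$. Only $O(L)$ rims touch a side, and the others obey the exponential tail. Thus $\sum_H|H|^5=O_P(L^2)$.

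*Extension.* On $H$, let $\hat w$ equal $w$ at one site of $\partial H$. At most $4|H|$ edges leave $H$. On each of them $|\nabla\hat w|\le\sum_{e\subset\partial H}|\nabla_ew|$, a sum of at most $16|H|$ terms. Therefore
$$\|\nabla\hat w\|_{4/3}^{4/3}\le\sum_eW_e|\nabla_ew|^{4/3},\qquad W_e=1+K\sum_{H:\,e\subset\partial H}|H|^{4/3}.$$
A bond borders at most eight holes, so $\sum W_e^3=O_P(L^2)$. Hölder's inequality gives (7). ∎

For $F$ on $\Lambda$ vanishing on the bars, we use the planar Sobolev inequality $\|F\|\le K\|\nabla F\|_1$. A *stationary* field is a translation-covariant function of the bonds of the infinite lattice.

**Lemma 4.** *Let $Z$ be stationary and square-integrable, with mean zero. Uniformly over $F$ vanishing on the bars,*
$$\Big|\sum_xZ_xF_x\Big|\le o_P(L)\|\nabla F\|_1.$$

*Proof.* Given $\eta>0$, the mean ergodic theorem lets us write $Z_x=Y_{x+(0,1)}-Y_x+Z'_x$, with $Y$ bounded and stationary and $\langle Z'^2\rangle\le\eta^2$. Summation by parts and Sobolev bound the sum by $(\|Y\|_\infty+K\|Z'\|)\|\nabla F\|_1$. Whp $\|Z'\|\le2\eta L$. ∎

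We next use the corrector method of homogenization theory [16]. On the infinite lattice define
$$\bar{\mathcal E}(E)=\inf_\chi\Big\langle\sum_{e}\Phi_e\big(\nabla_e(Ex_2+\chi)\big)\Big\rangle,\qquad E_c=\inf\{E>0:\bar{\mathcal E}(E)>0\}.$$
Here $\chi$ is bounded and stationary, and the sum covers the two edges leaving the origin. The function $\bar{\mathcal E}$ is convex and vanishes at $0$, so it is positive for $E>E_c$.

**Lemma 5.** *Let $p>p_{ct}$. There is a stationary square-integrable flow $J$ with $\|j^*-J\|=o_P(L)$. Moreover $I^*/V\to G:=\langle J_{\rm vertical}\rangle/E$ in probability, and $G>0$ if $E>E_c$. For each $\eta>0$, whp some configuration $u$ satisfies $|u-Ex_2|\le K_\eta$ and $\Delta(u)\le\eta L^2$.*

*Proof.* Let $J^\chi$ be the currents of $Ex_2+\chi$. The bondwise inequality behind the first bound in (3) implies
$$\tfrac12\Phi_e(a)+\tfrac12\Phi_e(a')-\Phi_e\big(\tfrac{a+a'}2\big)\ge\tfrac18\big(i_e(a)-i_e(a')\big)^2.$$
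Hence $J^\chi$ has the same mean-square limit $J$ along every minimising sequence. Varying $\chi$ shows that $J$ is divergence-free. Reflection symmetry gives $\langle J_{\rm horizontal}\rangle=0$. Since $\Phi_e=i_e^2/2g_e$, we have $J\ne0$ when $\bar{\mathcal E}>0$.

Choose $\chi$ with $\langle|J^\chi-J|^2\rangle\le\eta$, where $\eta$ is small. Let $u=Ex_2+\chi$ off the bars, and $w=u-v^*$. Boundary effects involve $O(L)$ bounded terms. So the ergodic theorem gives, whp, $\|j(u)-J\|\le K\sqrt\eta L$ and $\|\nabla w\|\le KL$, with $K$ independent of $\eta$.

Islands carry no steady current, and we may shift $v^*$ by a constant on each. We do this so that $|w-\hat w|\le K_\eta\log^8L$ there.

Take a smooth cutoff $\zeta(x_1/L)$ equal to $0$ within $\eta L$ of the sides and to $1$ beyond $2\eta L$. Since $\sum J\nabla(\zeta w)=0$, convexity gives
$$\Delta(u)\le\sum j(u)\nabla w=\sum(j(u)-J)\nabla w+\sum(1-\bar\zeta)J\nabla w-\sum J\bar w\nabla\zeta,$$
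with sums over the bonds of the sample. The first two terms on the right are at most $K\sqrt\eta L^2$ whp.

In the third term, replacing $w$ by $\hat w$ costs $O_P(L\log^8L)$. Apply Lemma 4 with $Z=J_{\rm horizontal}$ and $F=\bar{\hat w}\nabla\zeta$. By (7) and $\|\hat w\|_1\le L\|\nabla\hat w\|_1$,
$$\|\nabla F\|_1\le K_\eta L^{-1}\|\nabla\hat w\|_1=O_P(L).$$
So the third term is $o_P(L^2)$, and whp $\Delta(u)\le K\sqrt\eta L^2$.

As $\eta$ is arbitrary, (3) gives $\|j^*-J\|=o_P(L)$. The claims about $G$ follow from $LI^*=\sum_{\rm vertical}j_e^*$ and $I^*V=\sum j^*\nabla v^*\ge\|j^*\|^2$. ∎

**Lemma 6.** *$E_c(p)<\infty$ for $p>p_{ct}$, and $E_c(0.4)<0.94\,v_g$.*

*Proof.* We build a trial flow that avoids the vacant sites. For vacant $z$, let $z_1+R_z$ be the largest abscissa in its $*$-cluster. On a unit face with a vacant corner $z$, put $\psi=z_1+R_z+\frac12$. This does not depend on the corner chosen. On any other face, let $\psi$ be the abscissa of its centre.

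Let $\vartheta_e$ be $\psi$ on the right of $e$ minus $\psi$ on its left. This flow is stationary, square-integrable, divergence-free and supported on bonds. Its vertical mean is $1$. Average the inequality
$$\Phi_e(a)\ge\lambda\vartheta_ea-\lambda b_e|\vartheta_e|-\lambda^2\vartheta_e^2/2g_e$$
and take $\lambda>0$ small. This gives
$$E_c\le v_g\mu,\qquad\mu=\Big\langle\sum_e\mathbf 1_{e\text{ is a t-bond}}|\vartheta_e|\Big\rangle<\infty.$$

An edge is a t-bond with probability $q(1-q^3)^2$. On a face with a vacant corner $z$, $\psi$ exceeds the central abscissa by $R_z$ if $z$ is a left corner, and by $R_z+1$ otherwise.

A face has eight pairs consisting of a side $e$ and a corner $z\notin e$, and four of them involve a right corner. For each pair, the probability that $z$ is vacant and $e$ is a t-bond is $q^5(1-q^2)(1-q^3)$. On this event, $R_z$ is unchanged by declaring $e$ ohmic. So modified, it is a decreasing function of the remaining o-bonds, while occupation of the ends of $e$ is increasing. Harris' inequality therefore gives
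$$\mu\le q(1-q^3)^2+q^5(1-q^2)(1-q^3)(8R+4),\qquad R=\langle R_z\mid z\text{ vacant}\rangle. \tag{8}$$

To bound $R$, take a shortest vacant $*$-path from $z$ to column $z_1+k$. Its non-consecutive sites are not $*$-adjacent. So each axial step costs a probability factor $q^3$, and each diagonal step costs $q^4$. The path turns by at most $45^\circ$ after an axial step, and by at most $90^\circ$ after a diagonal one.

Set $q=0.6$. Give a step $s=(s_1,s_2)$ the weight $c_s$ below, and put $m_s=(\text{cost of }s)\times0.52^{-s_1}c_s$.

| step $s$ | E | NE, SE | N, S | NW, SW | W |
|---|---|---|---|---|---|
| $c_s$ | 1 | 1.1 | 0.4 | 0.44 | 0.07 |
| upper bound on $m_s$ | 0.416 | 0.275 | 0.087 | 0.030 | 0.008 |
| sum of these bounds over allowed next steps | 0.966 | 1.083 | 0.392 | 0.430 | 0.068 |

Weight a path by its cost, times $0.52^{-\text{horizontal displacement}}$, times $c_s$ for its last step. Each entry in the last row is below $c_s$, so extending paths never increases the total weight. The eight first steps have total weight at most $1.208$. A path first reaching column $z_1+k$ ends with $c_s\ge1$. Hence
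$$\Pr(R_z\ge k\mid z\text{ vacant})\le1.208\times0.52^k,\qquad R<1.31.$$
Now (8) gives $\mu<0.369+0.0391\times14.48<0.94$. ∎

*Proof of Theorem 2(a).* Let $w=v-v^*$ on $\mathcal B$, and $F=\hat w^2$. By (1) and (3), $\|\nabla w\|^2\le K(\Delta+L^2)$. Hölder and Sobolev give
$$\|\nabla F\|_1\le K\|\hat w\|_4\|\nabla\hat w\|_{4/3}\le K\|\nabla F\|_1^{1/2}\|\nabla\hat w\|_{4/3}.$$
By (7), therefore, $\|\nabla F\|_1\le O_P(L)(\Delta+L^2)$.

The flow $j^*$ is supported on $\mathcal B$. By Lemmas 4 and 5 and Sobolev,
$$\Big|\sum_{e\ \rm vertical}(j_e^*-GE)\bar F_e\Big|\le o_P(L)\|\nabla F\|_1.$$
Lemma 2 now gives, uniformly in $v$,
$$GE\,\|\hat w\|^2\le2EL^2\Delta+o_P(L^2)(\Delta+L^2).$$
Applying (6) to each island separately shows that the islands add at most $K\Delta\log^{16}L$ to the squared distance from $\mathcal S$. Thus whp, for every $v$,
$$\operatorname{dist}(v,\mathcal S)^2\le\frac{3L^2}{G}\Big(\Delta(v)+\frac{\eta L^2}2\Big). \tag{9}$$
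Lemma 1 and (3) finish the proof. ∎

*Proof of Theorem 2(b).* We first check that regular data satisfy
$$\mathcal L_t+\mathcal E(v^t)\le KL^4/(t+1)\qquad(t\le L^2). \tag{10}$$
Note that $\mathcal E(v^*)\le\mathcal E(Ex_2)\le KL^2$. So (10) is immediate if $\mathcal E(v^0)\le KL^2$.

If $C=0$, each update is a convex combination of existing voltages, so $0\le v^t\le V$. Convexity and Lemma 1 give $\mathcal L_t\le KL^2\sqrt{S_t}$. Hence $\mathcal L_t-\mathcal L_{t+1}\ge c\mathcal L_t^2/L^4$, which implies (10).

For the upper bound, start Lemma 1 at time $L^2$, using (9) with $\eta$ a small multiple of $\epsilon^2$. Then use (5) and the fact that $I^*\ge GEL/2$ whp.

For the lower bound we localise the energy, in the manner of Gaffney [17]. For a large constant $M$, put $\zeta_x=\max(1-3x_2/L,\,M/L)$ and $\rho=\zeta^4$. Define
$$\mathcal M_t=\sum_e\bar\rho_e\Phi_e(\nabla_ev^t)+\beta\sum_x\rho_x(\delta_x^t)^2.$$
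Neighbouring sites satisfy $|\rho_y-\rho_x|\le K_0\zeta_x^3/L\le K_0\rho_x/M$, with $K_0$ absolute. A visit to $x$ changes the first sum by $\rho_x$ times the change in $\mathcal E$, plus at most
$$\frac{K_0\zeta_x^3}{L}\,|\delta_x^{t+1}|\sum_{e=xy}\big(|j_e(v^t)|+|\delta_x^{t+1}|+|\delta_y^{t+1}|\big).$$

Repeating the first step of Lemma 1 with weights gives a decrease $\kappa\sum_x\rho_x[(\delta_x^t)^2+(\delta_x^{t+1})^2]$. The errors quadratic in $\delta$, including those from $i^C$, have relative size $O(1/M)$. For large $M$, half of the decrease absorbs them. Use the other half and Young's inequality on the terms containing $j_e$. With Cauchy–Schwarz and (10),
$$\mathcal M_{t+1}-\mathcal M_t\le\frac K{L^2}\sum_e\bar\rho_e^{1/2}j_e(v^t)^2\le\frac K{L^2}\sqrt{\mathcal M_t\,\mathcal E(v^t)}\le K\sqrt{\frac{\mathcal M_t}{t+1}}.$$

The data vanish on the lower half, so $\mathcal M_0\le(M/L)^4\mathcal E(v^0)\le K$. It follows that $\mathcal M_t\le K(t+1)$ for $t\le L^2$. At $t=\lfloor cL^2\rfloor$ we get $L^{-1}\sum_{k\le L/4}I_k^2\le KcL^2$. For small $c$, therefore,
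$$\delta I(t)\ge\big(\tfrac12-o(1)\big)I^*-K\sqrt c\,L>I^*/3.\qquad∎$$

The proof also bounds the first-passage time $\tau_B$ of [5], at which the current first exceeds a fixed small value. Any two layer currents differ by at most $L\|f\|$. Once $\mathcal L_t\le\eta L^2$, Lemma 1 supplies a time within the next $L^2$ sweeps at which $\|f\|^2\le K\eta$. For small $\eta$, every layer then carries at least $I^*/2$. So whp $\tau_B=O(L^2)$, whichever layer is monitored. The fitted law $L^{2.3}$ cannot persist in typical large samples of the network (1).

### 4.3 The ratio of the time-scales $\tau_s$ and $\tau_t$

We now take the start used in [4]: $v_x^0=Ex_2+\xi_x$ at the free sites. The $\xi_x$ are bounded, independent and identically distributed, with a continuous law.

**Theorem 3.** *Let $p_{ct}<p<1$ and $E>E_c(p)$.*

*(a) For every fixed $\epsilon>0$, $\tau_s(\epsilon)/\tau_t\to0$ in probability as $L\to\infty$.*

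*(b) Whp the sample is such that, almost surely in $\xi$, $\tau_s(\epsilon)\to\infty$ as $\epsilon\to0$. The ratio then diverges whenever $\tau_t$ is finite.*

*Proof of (a).* We show that $\tau_s(\epsilon)$ stays bounded, while $\tau_t$ diverges.

*Step 1: $\tau_s$ is bounded.* Lemma 1 gives $\sum_tS_t\le KL^2$. So for each $T\ge2$, some $1\le t\le T$ has $tS_t\le KL^2/\log T$. For $u$ from Lemma 5,
$$\|v^t-u\|\le\|v^0-u\|+\sum_{r\le t}s_r\le K_\eta L\sqrt t.$$
By convexity,
$$\mathcal L_t\le\Delta(u)+\|f(v^t)\|\,\|v^t-u\|+\beta s_t^2\le\big(\eta+K_\eta/\sqrt{\log T}\big)L^2.$$
Choose $\eta$ small and then $T$ large. Since $\mathcal L_t$ decreases, (5) shows that whp $\tau_s(\epsilon)\le T$, with $T$ independent of $L$.

*Step 2: an island that switches late.* Now fix any $T$. Consider an island shaped as a path that goes up $\ell$ steps, right $2m-1$ steps, and up $\ell$ more. Its middle edge is a t-bond, and all its other edges are ohmic. Number its sites $k=\pm1,\dots,\pm(m+\ell)$ from the middle. A sweep visits them in order along the path.

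With positive probability, its noise values all lie in one interval of length $2^{-m/2}$. After subtracting a constant, $\max_k2^{-|k|/2}|v_k^0|\le K2^{-m/2}$.

An ordinary site is updated to the mean of one new and one old neighbouring value. In this weighted norm the new value enters with a factor at most $2^{-1/2}<1$. The two ends and the two middle sites contribute bounded factors. So the running maximum of the norm grows by at most a constant factor per sweep, uniformly in $m$ and $\ell$. For large $m$, the t-bond is therefore inactive up to time $T$.

Fix this $m$, take $\ell$ large, and suppose the bond is inactive at the end of every sweep. Compute $s_t$ and $\mathcal L_t$ on the island alone. The total current through the bond at any visit is then at most $K(s_t+s_{t+1})$.

On either ohmic half, multiply (4) by $D_x$ and sum. The two contributions of each o-bond add up to the increment at its earlier end. Hence the sum of the voltages on that half, omitting its first site, changes by at most $K(s_t+s_{t+1})$ per sweep.

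Here $\mathcal L_0\le K\ell$. By (6) and Lemma 1, $\mathcal L_t$ falls by a fixed factor every $\ell^2$ sweeps. Cauchy–Schwarz on these windows gives $\sum_ts_t\le K\ell^{3/2}$. So the two mean voltages move by only $O(\sqrt\ell)$.

They initially differ by $(1+o(1))E\ell$, and by Theorem 1 they finally differ by at most $v_g$. This is a contradiction. Hence there is a fixed $t_1>T$ such that, with positive probability, the bond is inactive at time $T$ and active at time $t_1$.

*Step 3: the switches do not cancel.* Place order $L^2$ separated blocks in the sample, each large enough to contain this island. Call a block *sealed* if its perimeter is vacant. Whp there are at least $cL^2$ sealed blocks.

Condition on which blocks are sealed, and on everything outside them. Their contributions to $N(t_1)-N(T)$ are bounded, independent and identically distributed. Each equals $0$ with positive probability (an empty block) and $1$ with positive probability (Step 2). By the central limit theorem, the largest atom of their sum tends to zero. So whp $N(t_1)\ne N(T)$, and $\tau_t>T$.

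*Proof of (b).* Whp the lower bar carries a vertical chain of two o-bonds whose two free sites are otherwise surrounded by vacant sites. Let $y$ be its top site. For $t\ge1$ it contributes $2^{-t}v_y^0$ to $I_1(t)$, and nothing else in $I_1(t)$ depends on $\xi_y$. Hence almost surely $\delta I(t)>0$ for all $t\ge1$, which gives the claim. ∎

## 5. Conclusion

The lattice Kirchhoff's dynamics converges exponentially in every RRTN sample. In the conducting phase, the single scale $\tau\propto L^2/G$ bounds the macroscopic relaxation from every initial state. Starts with an uncharged lower half show that the exponent 2 is exact. This holds even when the ohmic bonds do not percolate, and Lemma 6 places the simulated point $p=0.4$, $E=v_g$ inside this phase. The ratio $\tau_s/\tau_t$, on the other hand, depends on the tolerance and has no positive thermodynamic limit at fixed relative tolerance.

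The theorems concern the continuous law (1), since convergence can fail for the jump law. Theorems 2 and 3 are asymptotic. They do not contradict the histograms measured at $L\le120$, where $\tau_t$ was detected with a finite waiting time.

Two questions remain open. One is whether the factor $\log(1/\epsilon)$ in Theorem 2(b) is necessary. The other is the typical time constant of the final tail, below every fixed relative accuracy, for which we have proved only the bound $O(L^4)$.

## References

1. A. Kar Gupta, A. K. Sen, Phys. Rev. B 57 (1998) 3375; Physica A 215 (1995) 1.
2. S. Roux, H. J. Herrmann, Europhys. Lett. 4 (1987) 1227.
3. S. Bhattacharya, A. K. Sen, Europhys. Lett. 71 (2005) 797.
4. S. Bhattacharya, arXiv:1806.10770.
5. S. Bhattacharya, arXiv:2006.08699.
6. R. J. Duffin, Bull. Amer. Math. Soc. 53 (1947) 963.
7. T. A. Porsching, Quart. Appl. Math. 34 (1976) 47.
8. Z.-Q. Luo, P. Tseng, Ann. Oper. Res. 46 (1993) 157.
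9. P.-W. Wang, C.-J. Lin, J. Mach. Learn. Res. 15 (2014) 1523; I. Necoara, Yu. Nesterov, F. Glineur, arXiv:1504.06298.
10. C. Gan, Y. Peres, J. Zuo, arXiv:2512.05424.
11. E. J. McShane, Bull. Amer. Math. Soc. 40 (1934) 837.
12. A. Gandolfi, M. Keane, L. Russo, Ann. Probab. 16 (1988) 1147.
13. H. Duminil-Copin, A. Raoufi, V. Tassion, Ann. of Math. 189 (2019) 75.
14. R. O'Donnell, M. Saks, O. Schramm, R. Servedio, Proc. 46th IEEE FOCS (2005) 31.
15. Á. Timár, Proc. Amer. Math. Soc. 141 (2013) 475.
16. V. V. Jikov, S. M. Kozlov, O. A. Oleinik, *Homogenization of Differential Operators and Integral Functionals*, Springer, 1994.
17. M. P. Gaffney, Comm. Pure Appl. Math. 12 (1959) 1.
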